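\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\GG}{\mathbb G}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of consistency for the\\ spherically symmetric bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Albisetti, Balabdaoui and Holzmann that the spherically symmetric bootstrap is almost surely consistent over every VC-subgraph class with a square-integrable envelope. By convexity, the error of the bootstrap empirical measure is bounded by that of a fixed number of draws, and a fixed number of draws asymptotically behaves like a fresh sample. This one comparison yields both convergence of the covariances and asymptotic equicontinuity. No functional central limit theorem, Poissonization or almost sure Glivenko-Cantelli theorem is invoked. For elliptical symmetry, an exact formula for the drift gives the limits of the standardized process and of its bootstrap version in a single argument, without assumptions on densities.
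\end{abstract}

\section{Introduction}

A random vector $X\in\RR^d$ is called spherically symmetric if no orthogonal map changes its law, and elliptically symmetric if it is an affine image of such a vector. The first property means that $X$ is distributed as $RW$, where $R\ge0$ and $W$ is independent of $R$ and uniform on the unit sphere $\mathcal S_{d-1}$. These families often replace the Gaussian model in multivariate analysis \citep{FKN}. Tests of the symmetry assumption were developed by \citet{Bar}, \citet{KL}, \citet{HHM} and \citet{ABH}, among others. The null distribution of a Kolmogorov-Smirnov-type statistic usually depends on the unknown law of $R$. Critical values are then obtained from the spherically symmetric bootstrap, which resamples the observed norms and attaches fresh uniform directions to them.

Consistency results for this scheme go back to \citet{Rom} and \citet{KL}, and \citet{KS} treat elliptical symmetry. \citet[Theorem 2.4]{ABH} prove almost sure consistency for all VC-subgraph classes with a square-integrable envelope. They verify the three conditions of a central limit theorem for triangular arrays of processes \citep[Theorem 2.11.1]{VW}. The main effort goes into an almost sure Glivenko-Cantelli theorem for the spherical averages of squared differences of the functions.

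Two further routes to results of this kind are known. \citet{GZ} handle Efron's bootstrap by Poissonization and multiplier inequalities. Alternatively, one may apply a central limit theorem under a sequence of measures, see \citet{SW} and \citet[Section 2.8.3]{VW}, after showing that the resampling law approximates the true law uniformly. Recent work in this spirit includes \citet{CCFH} on reflection symmetries and \citet{LH} on general resampling laws. The latter authors consider bounded classes and convergence in probability, and their entropy criterion takes the comparison of the two $L_2$-geometries as a hypothesis.

\subsection{Our contributions and organization of the paper}

The proof in \citet{ABH} and the route through sequences of measures each rest on two uniform laws of large numbers. An almost sure one compares the resampling law with the true law. A second one, contained in the cited central limit theorem, compares the bootstrap sample with the resampling law. In Section \ref{sec:spher} we replace both by one elementary inequality, Lemma \ref{lem:draws}, which compares the bootstrap sample directly with the true law and involves no entropy. What remains is an estimate in mean for an ordinary i.i.d.\ sample. It follows from the chaining bound that is needed for equicontinuity anyway. The resulting proof of the main result, Theorem \ref{thm:main}, is contained in Section \ref{sec:proofs2}.

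The ingredients are classical. Averaging over subsamples underlies the reverse submartingale property of empirical suprema \citep[Lemma 2.4.5]{VW}. That few bootstrap draws rarely produce ties is the principle behind the $m$ out of $n$ bootstrap \citep{BGZ}. The chaining step is the usual one for uniform entropy, see \citet{Pol} and \citet[Theorem 2.14.1]{VW}. Our contribution is to combine the first two ideas so that they take care of all dependence on the data.

Section \ref{sec:ell}, which is not needed for the main result, shortens the treatment of elliptical symmetry in \citet[Corollary 3.2 and Theorem 3.3]{ABH}. All proofs are given in the Appendix.

\section{The spherically symmetric bootstrap}\label{sec:spher}

Let $X_1,X_2,\ldots$ be i.i.d.\ with a spherically symmetric law $P$, let $\PP_n$ be the empirical measure of the first $n$ of them, and put $R_i=\|X_i\|$. We write $Qf=\int f\,\dd Q$ and $\|\nu\|_{\cH}=\sup_{h\in\cH}|\nu h|$. Envelopes are measurable and finite.

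Let $W_1,W_2,\ldots$ be i.i.d.\ uniform on $\mathcal S_{d-1}$ and independent of the data. Draw $R_1^*,\ldots,R_n^*$ with replacement from $R_1,\ldots,R_n$, independently of the $W_i$. With $\sigma_r$ denoting the law of $rW_1$, set
\[
\PP_n^*=\frac1n\sum_{i=1}^n\delta_{R_i^*W_i},\qquad
P_n^s=\frac1n\sum_{i=1}^n\sigma_{R_i},\qquad
\GG_n^*=\sqrt n\,(\PP_n^*-P_n^s).
\]
Given the data, $\PP_n^*$ is the empirical measure of $n$ independent draws from $P_n^s$. Conditional expectation given the data is denoted by $\Ex^*$.

As is customary, the suprema over function classes that occur below are assumed to be universally measurable functions of the sample. This holds for pointwise measurable classes, and for classes with a jointly measurable parametrization by a Borel subset of a Polish space. Such a convention is implicit in \citet{ABH}, since the theorems applied there require one. Without it, even the law of large numbers can fail for a VC-class \citep{DD}.

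\subsection{Reduction to a fixed number of draws}

\begin{lemma}\label{lem:draws}
Let $\cH$ be a class of measurable functions with a $P$-integrable envelope. Then for every $m\ge1$, almost surely,
\[
\limsup_{n\to\infty}\ \Ex^*\|\PP_n^*-P\|_{\cH}\ \le\ \Ex\|\PP_m-P\|_{\cH}.
\]
\end{lemma}

The right side involves no resampling. We shall apply the lemma to the products
\[
\cF\cdot\cF=\{fg\mid f,g\in\cF\},
\]
which govern both the covariances of $\GG_n^*$ and the size of its increments.

\subsection{Consistency of the bootstrap}

\begin{theorem}\label{thm:main}
Let $P$ be spherically symmetric, and let $\cF$ be a VC-subgraph class with an envelope $F$ such that $PF^2<\infty$. Then for almost all sequences $X_1,X_2,\ldots$,
\[
\GG_n^*\Rightarrow\GG\qquad\text{in }\ell^\infty(\cF),
\]
where $\GG$ is a tight centered Gaussian process with covariance function $P(fg)-Pf\,Pg$.
\end{theorem}

\citet{ABH} assume in addition that $P$ has no atom at $0$ and that the functions in $\cF$ have mean zero under spherically symmetric laws. Then $P_n^sf=Pf=0$, so that $\GG_n^*=\sqrt n\,\PP_n^*$ and the limiting covariance is $P(fg)$. This is their Theorem 2.4.\footnote{The centering is meant for all spherically symmetric laws, as in their definition of the bootstrap process and in their proof. Centering under $P$ alone would not suffice for $\sqrt n\,\PP_n^*$. If $p=\PP(R_1\le r)\in(0,1)$ and $f(x)=\one_{\|x\|\le r}-p$, then $\sqrt n\,P_n^sf$ is almost surely unbounded.}

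\section{Extension to elliptical symmetry}\label{sec:ell}

Now let $d\ge2$, and let the $X_i$ be i.i.d.\ copies of $\mu_0+\Sigma_0^{1/2}Y$. Here $\Sigma_0$ is positive definite, and $Y$ has a spherically symmetric law $P_0$ with covariance matrix $I$. We write $V$ for the first coordinate of $Y$. For $\theta=(u,v,c)\in\Theta=\mathcal S_{d-1}\times\mathcal S_{d-1}\times\RR$ put $w=v-(v^\top u)u$ and
\begin{align*}
f_\theta(y)&=w^\top y\,\one_{u^\top y\ge c},\\
\tilde f_\theta(y)&=f_\theta(y)-\PP(V\ge c)\,w^\top y-\Ex[V\one_{V\ge c}]\,(w^\top y)(u^\top y).
\end{align*}
The test of \citet{ABH} uses the functions $f_\theta$, which come from a characterization due to \citet{Eat}.

Let $\widehat\PP_n$ be the empirical measure of $\widehat X_i=\widehat\Sigma_n^{-1/2}(X_i-\bar X_n)$, $i\le n$, where $\bar X_n$ and $\widehat\Sigma_n$ are the mean and covariance matrix of $\PP_n$. Draw a spherically symmetric bootstrap sample from the $\widehat X_i$, standardize it in the same way by its own mean and covariance matrix, and call the resulting empirical measure $\widehat\PP_n^*$. A singular covariance matrix may be replaced by $I$.

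\begin{theorem}\label{thm:ell}
Suppose that $\Ex\|Y\|^4<\infty$ and $\PP(Y=0)=0$, and let $\GG_0$ be the centered Gaussian process with covariance function $P_0(fg)-P_0f\,P_0g$. Then, in $\ell^\infty(\Theta)$,
\[
\{\sqrt n\,\widehat\PP_nf_\theta\}\Rightarrow\{\GG_0\tilde f_\theta\},
\qquad\text{and}\qquad
\{\sqrt n\,\widehat\PP_n^*f_\theta\}\Rightarrow\{\GG_0\tilde f_\theta\}
\quad\text{for almost all }X_1,X_2,\ldots
\]
\end{theorem}

This is the limit found in \citet[Corollary 3.2 and Theorem 3.3]{ABH} under additional assumptions on densities. Indeed, in their notation $\Sigma_0^{-1/2}\mathbb D=\GG_0(y)$, and the Sylvester equation for their matrix $\mathbb S$ gives $\mathbb S\Sigma_0^{1/2}+\Sigma_0^{1/2}\mathbb S=-\GG_0(yy^\top)$. Hence their drift $\mathbb L(\theta)$ equals $\GG_0(\tilde f_\theta-f_\theta)$.

\section{Appendix: Proofs}

\subsection{Proofs for Section \ref{sec:spher}}\label{sec:proofs2}

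Let $N(t,\cH,Q)$ be the covering number of $\cH$ by $L_2(Q)$-balls of radius $t$. The centers can be taken in $\cH$ at the cost of doubling the radius. Besides the ordinary strong law and the Lindeberg central limit theorem in $\RR^k$, we use four textbook facts.

\begin{itemize}
\item[(F1)] If $\cF$ is a VC-subgraph class with envelope $F$ and $0<QF^2<\infty$, then $N(t(QF^2)^{1/2},\cF,Q)\le Kt^{-\gamma}$ for $0<t<1$, where $K$ and $\gamma$ depend only on the VC-index \citep[Theorem 2.6.7]{VW}.

\item[(F2)] Let $\QQ_n$ be the empirical measure of $n$ independent draws from $Q$, let $\cH$ have a $Q$-integrable envelope, and put $s_n^2=\sup_{h\in\cH}\QQ_nh^2$. By symmetrization and Dudley's inequality \citep[Lemmas 2.3.1 and 2.2.7, Corollary 2.2.8]{VW}, with a universal constant $K_0$,
\[
\sqrt n\,\Ex\|\QQ_n-Q\|_{\cH}\le K_0\,\Ex\int_0^{s_n}\sqrt{\log 2N(t,\cH,\QQ_n)}\,\dd t .
\]

\item[(F3)] A U-statistic of an i.i.d.\ sequence with a fixed integrable kernel converges almost surely to its mean \citep{Hoe}.

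\item[(F4)] Consider processes with bounded paths on a totally bounded semimetric space $T$. If they are asymptotically uniformly equicontinuous in probability and their finite-dimensional laws converge, then they converge weakly in $\ell^\infty(T)$ to a tight limit, whose law is determined by its finite-dimensional laws \citep[Lemma 1.5.3, Theorems 1.5.4 and 1.5.7]{VW}.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:draws}]
Put $k(r_1,\ldots,r_m)=\Ex\|m^{-1}\sum_{j\le m}\delta_{r_jW_j}-P\|_{\cH}$. For $n\ge m$, the measure $\PP_n^*$ is the average of the empirical measures of its $\binom nm$ subsamples of size $m$, and these all have the same conditional law. The triangle inequality therefore gives
\[
\Ex^*\|\PP_n^*-P\|_{\cH}\ \le\ \Ex^*k(R_1^*,\ldots,R_m^*)\ =\ \frac1{n^m}\sum_{i_1,\ldots,i_m=1}^nk(R_{i_1},\ldots,R_{i_m}).
\]
If $H$ is the envelope, every term has expectation at most $2PH$, whether or not indices are repeated. Sort the terms by their pattern of ties. A pattern with $j$ distinct indices contributes $n^{-m}n(n-1)\cdots(n-j+1)$ times a U-statistic with an integrable kernel. By (F3) only $j=m$ survives, and the right side tends almost surely to $\Ex\,k(R_1,\ldots,R_m)$. This equals $\Ex\|\PP_m-P\|_{\cH}$ because the $R_jW_j$ are i.i.d.\ with law $P$.
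\end{proof}

\begin{lemma}\label{lem:chain}
Let $\cF$ be a VC-subgraph class with envelope $F$, let $QF^2<\infty$, and let $\QQ_n$ be as in (F2). There is a constant $C$, depending only on the VC-index, such that for all $\cD\subset\{f-g\mid f,g\in\cF\}$ and $M>0$,
\begin{align}
\sqrt n\,\Ex\|\QQ_n-Q\|_{\cD}&\le C\,(QF^2)^{1/4}\Big(\Ex\sup_{h\in\cD}\QQ_nh^2\Big)^{1/4},\label{eq:diff}\\
\Ex\|\QQ_n-Q\|_{\cF\cdot\cF}&\le CM\,(QF^2/n)^{1/2}+2\,Q(F^2\one_{F>M}).\label{eq:prod}
\end{align}
\end{lemma}

\begin{proof}
Let $\cH$ be either $\cD$ with envelope $H=2F$, or $\{fg\one_{F\le M}\mid f,g\in\cF\}$ with envelope $H=2MF$. Note that $|fg-f'g'|\one_{F\le M}\le M|f-f'|+M|g-g'|$ for $f,g,f',g'\in\cF$. In both cases, pairs from a net of radius $t(\QQ_nF^2)^{1/2}$ in $\cF$ thus give a net of radius $t(\QQ_nH^2)^{1/2}$ for $\cH$. By (F1),
\[
\log 2N(t,\cH,\QQ_n)\le A\,(\QQ_nH^2)^{1/2}/t\qquad\text{for }0<t<(\QQ_nH^2)^{1/2},
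\]
with $A$ depending only on the VC-index. Integrating in (F2) and using H\"older's inequality,
\[
\sqrt n\,\Ex\|\QQ_n-Q\|_{\cH}\le 2K_0\sqrt A\ \Ex\big[(\QQ_nH^2)^{1/4}s_n^{1/2}\big]\le 2K_0\sqrt A\,(QH^2)^{1/4}(\Ex s_n^2)^{1/4}.
\]
The first case is \eqref{eq:diff}. In the second, use $\Ex s_n^2\le QH^2$ and $|fg|\one_{F>M}\le F^2\one_{F>M}$ to get \eqref{eq:prod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By enlarging $\cF$ and $F$ we may assume that $1\in\cF$.

\emph{Step 1: the data.} By \eqref{eq:prod} with $Q=P$ we have $\Ex\|\PP_m-P\|_{\cF\cdot\cF}\to0$ as $m\to\infty$. Lemma \ref{lem:draws} now gives the first of the two almost sure statements
\begin{equation}\label{eq:two}
\Delta_n:=\Ex^*\|\PP_n^*-P\|_{\cF\cdot\cF}\to0,\qquad
\lim_{M\to\infty}\limsup_{n\to\infty}P_n^s(F^2\one_{F>M})=0.
\end{equation}
The second is the strong law for the i.i.d.\ variables $\sigma_{R_i}(F^2\one_{F>M})$, $M=0,1,2,\ldots$, which have mean $P(F^2\one_{F>M})$. Fix a data sequence for which \eqref{eq:two} holds and all $P_n^sF^2$ are finite. Then $B=\sup_nP_n^sF^2<\infty$.

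\emph{Step 2: finite-dimensional laws.} By Jensen's inequality, $\|P_n^s-P\|_{\cF\cdot\cF}\le\Delta_n\to0$. As $1\in\cF$, all covariances of $\GG_n^*$ converge to those of $\GG$. The second part of \eqref{eq:two} implies Lindeberg's condition for every finite subset of $\cF$, so the finite-dimensional laws converge.

\emph{Step 3: equicontinuity.} Let $\cD_\delta=\{f-g\mid f,g\in\cF,\ P(f-g)^2<\delta^2\}$. Expanding the square shows that $\Ex^*\sup_{h\in\cD_\delta}\PP_n^*h^2\le\delta^2+4\Delta_n$. Hence \eqref{eq:diff} with $Q=P_n^s$ yields
\[
\Ex^*\|\GG_n^*\|_{\cD_\delta}\le CB^{1/4}(\delta^2+4\Delta_n)^{1/4},
\]
which tends to $0$ as $n\to\infty$ and then $\delta\to0$. Since $\cF$ is totally bounded in $L_2(P)$ by (F1), the theorem follows from (F4).
\end{proof}

\subsection{Proofs for Section \ref{sec:ell}}

Steps 2 and 3 above use only \eqref{eq:two}. They therefore apply to i.i.d.\ samples from any sequence of laws that satisfies \eqref{eq:two} in place of $P_n^s$.

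\begin{proof}[Proof of Theorem \ref{thm:ell}]
\emph{Step 1: a common setting.} Let $Q_n$ be spherically symmetric laws with covariance matrix $I$, such that $Z_n\to Y$ in $L_4$ for suitable versions of $Z_n\sim Q_n$ and $Y\sim P_0$. Let $\QQ_n$ be the empirical measure of $n$ draws from $Q_n$, with mean $m_n$ and covariance matrix $S_n$. Chebyshev's inequality gives $(m_n,S_n)\to(0,I)$ in probability. Let $A_n$ be random matrices such that $A_n\to I$ in probability and $A_nS_nA_n^\top=I$ with probability tending to one. With $g_{n,\theta}(y)=f_\theta(A_n(y-m_n))$, we claim that
\begin{equation}\label{eq:claim}
\{\sqrt n\,\QQ_ng_{n,\theta}\}\Rightarrow\{\GG_0\tilde f_\theta\}\qquad\text{in }\ell^\infty(\Theta).
\end{equation}

The first assertion is the case $Q_n=P_0$, with draws $Y_i=\Sigma_0^{-1/2}(X_i-\mu_0)$ and $A_n=\widehat\Sigma_n^{-1/2}\Sigma_0^{1/2}$. For the second, take $Q_n=n^{-1}\sum_i\sigma_{\|\widehat X_i\|}$ and $A_n=S_n^{-1/2}$. Almost surely, $\sum_i\|\widehat X_i\|^2=nd$ for large $n$, so that $Q_n$ has covariance matrix $I$. Further, $\widehat X_i=\widehat\Sigma_n^{-1/2}\Sigma_0^{1/2}(Y_i-\bar Y_n)$, so the strong law gives $n^{-1}\sum_i\|\widehat X_i-Y_i\|^4\to0$ almost surely. The empirical law of the $\|\widehat X_i\|$ thus converges to the law of $\|Y\|$, weakly and with its fourth moment. The quantile transforms of one uniform variable then converge in $L_4$, and multiplying them by one independent uniform direction produces the $Z_n$.

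\emph{Step 2: the empirical process.} Let $\cG$ consist of the monomials $y_jy_k$ and the functions
\[
g(y)=(b^\top y+\beta)\one_{a^\top y\ge c},\qquad a,b\in\RR^d,\quad \beta,c\in\RR,\quad \|b\|\le2,\quad|\beta|\le2 .
\]
The subgraphs of the latter are Boolean combinations of three half-spaces. Hence $\cG$ is a VC-subgraph class \citep[Lemmas 2.6.15 and 2.6.17]{VW}. It contains $1$ and has the envelope $F(y)=2(1+\|y\|)^2$. For arbitrary random vectors $Z_n'$,
\begin{equation}\label{eq:cont}
Z_n'\to Y\text{ in }L_4\quad\text{implies}\quad\sup_{g\in\cG}\Ex\big(g(Z_n')-g(Y)\big)^2\to0 .
\end{equation}
This is clear for the monomials and for $a=0$. Otherwise we may take $\|a\|=1$, and then
\[
|g(Z_n')-g(Y)|\le2\|Z_n'-Y\|+2(1+\|Y\|)\,\one_{|a^\top Y-c|\le\|Z_n'-Y\|}.
\]
For any $t>0$, the event in the indicator has probability at most $\PP(\|Z_n'-Y\|>t)+\sup_c\PP(|V-c|\le t)$. Since $d\ge2$ and $\PP(Y=0)=0$, the law of $V$ has no atoms. So this probability tends to $0$ uniformly in $a$ and $c$, and the Cauchy-Schwarz inequality gives \eqref{eq:cont}.

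In particular $\|Q_n-P_0\|_{\cG\cdot\cG}\to0$. Moreover, the $F^2(Z_n)$ are uniformly integrable, so \eqref{eq:prod} gives $\Ex\|\QQ_n-Q_n\|_{\cG\cdot\cG}\to0$. Thus \eqref{eq:two} holds for $Q_n$ and $P_0$. It follows that $\nu_n=\sqrt n(\QQ_n-Q_n)$ converges weakly to $\GG_0$ in $\ell^\infty(\cG)$ and is asymptotically equicontinuous for the $L_2(P_0)$-distance. Also,
\begin{equation}\label{eq:moments}
\sqrt n\,m_n=\nu_n(y),\qquad\sqrt n\,(S_n-I)=\nu_n(yy^\top)+o_\PP(1),
\end{equation}
and both are bounded in probability.

\emph{Step 3: the drift.} We split $\sqrt n\,\QQ_ng_{n,\theta}=\nu_ng_{n,\theta}+\sqrt n\,Q_ng_{n,\theta}$, as in \citet{VW07} and \citet{ABH}. Below, $(A_n,m_n)$ is held fixed in all integrals, and all remainders are uniform in $\theta$. For deterministic $(A_n,m_n)\to(I,0)$, both $A_n(Y-m_n)$ and $Z=A_n(Z_n-m_n)$ tend to $Y$ in $L_4$. By passing to almost surely convergent subsequences, \eqref{eq:cont} holds in probability for these two sequences when $(A_n,m_n)$ is random.

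For the first sequence this gives $\sup_\theta P_0(g_{n,\theta}-f_\theta)^2=o_\PP(1)$. With probability tending to one all $g_{n,\theta}$ lie in $\cG$, so equicontinuity yields $\nu_ng_{n,\theta}=\nu_nf_\theta+o_\PP(1)$.

Next, reflection in the line spanned by $a\neq0$ preserves $Q_n$, whence $\Ex[Z_n\mid a^\top Z_n]=a\,a^\top Z_n/\|a\|^2$. Taking $a=A_n^\top u$ gives, for invertible $A_n$, the exact formula
\[
Q_ng_{n,\theta}=\frac{w^\top A_nA_n^\top u}{\|A_n^\top u\|^2}\,\Ex\big[u^\top(Z+A_nm_n)\one_{u^\top Z\ge c}\big]-w^\top A_nm_n\,\PP(u^\top Z\ge c).
\]
By \eqref{eq:cont}, the expectation and the probability equal $\Ex[V\one_{V\ge c}]+o_\PP(1)$ and $\PP(V\ge c)+o_\PP(1)$, respectively. Since $w^\top u=0$ and $A_nS_nA_n^\top=I$, we have
\[
w^\top A_nA_n^\top u=-w^\top A_n(S_n-I)A_n^\top u
\]
with probability tending to one. Inserting \eqref{eq:moments}, we obtain
\[
\sqrt n\,Q_ng_{n,\theta}=-\Ex[V\one_{V\ge c}]\,w^\top\nu_n(yy^\top)u-\PP(V\ge c)\,w^\top\nu_n(y)+o_\PP(1).
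\]
Altogether $\sqrt n\,\QQ_ng_{n,\theta}=\nu_n\tilde f_\theta+o_\PP(1)$. The process $\{\nu_n\tilde f_\theta\}$ is the image of $\nu_n$ under a bounded linear map from $\ell^\infty(\cG)$ to $\ell^\infty(\Theta)$, and \eqref{eq:claim} follows.
\end{proof}

\end{document}
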